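\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vu}{\overline{\varsigma}}
\newcommand{\vl}{\underline{\varsigma}}

\begin{document}

\title[The stochastic heat equation with rough initial conditions]
{A short proof of existence and moment formulas for the stochastic heat equation with rough initial conditions}
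\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Dalang proved existence, uniqueness, $L^p(\Omega)$-continuity and moment formulas for the nonlinear stochastic heat equation on $\R$ with measure-valued initial data. We give a short proof of their entire theorem. The square of the homogeneous solution is bounded by a mixture of squared heat kernels, with equality at a prescribed point. Convolution with the squared heat kernel multiplies this mixture by an explicit function of time. This one identity yields both the convergence of the Picard iterates and, by Fatou's lemma, the continuity of the solution. No estimate on increments of the heat kernel is needed. Their theorem on growth indices follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

Consider the stochastic heat equation
\begin{equation}\label{E:SHE}
\begin{cases}
\displaystyle\Big(\frac{\partial}{\partial t}-\frac{\nu}{2}\frac{\partial^2}{\partial x^2}\Big)u(t,x)=\rho(u(t,x))\,\dot W(t,x), & (t,x)\in Q:=\,]0,\infty[\,\times\R,\\[4pt]
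u(0,\cdot)=\mu.
\end{cases}
\end{equation}
Here $\nu>0$, $\rho$ is a Lipschitz function and $\dot W$ is space--time white noise. The initial condition belongs to the class $\calM_H$ of signed Borel measures such that
\begin{equation}\label{E:MH}
\int_\R e^{-az^2}|\mu|(\ud z)<\infty\qquad\text{for every } a>0.
\end{equation}
This is exactly the condition under which the integral
\[
J_0(t,x):=\int_\R G_\nu(t,x-z)\,\mu(\ud z),\qquad G_\nu(t,x):=(2\pi\nu t)^{-1/2}e^{-x^2/(2\nu t)},
\]
converges absolutely at every point of $Q$.

Bounded initial functions are treated in Walsh's notes \cite{Walsh}. Certain classes of measures were considered by Bertini and Cancrini \cite{BC} for linear $\rho$, and by Conus, Joseph, Khoshnevisan and Shiu \cite{CJKS} for nonlinear $\rho$. The whole of $\calM_H$ was reached by Chen and Dalang \cite[Theorem~2.4]{CD}. Their theorem gives a unique $L^p(\Omega)$-continuous solution, together with moment bounds that are equalities when $p=2$ and $\rho$ is linear. From it they deduced \cite[Theorem~2.12]{CD} bounds on the growth indices of Conus and Khoshnevisan \cite{CK}.

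Much of the proof in \cite{CD} deals with the fact that $J_0$ may be unbounded, both as $t\to0$ and as $|x|\to\infty$. The integrability of $J_0^2$ against the squared heat kernel is obtained by expanding $J_0^2$ as a double integral and splitting products of Gaussians. The continuity of stochastic convolutions is obtained by cutting space--time into a compact set and its complement. The first region requires integral estimates on increments of $G_\nu$, and the second requires a separate comparison of Gaussian tails (see Propositions~3.4 and~3.5, Lemma~3.9 and the Appendix of \cite{CD}).

The shortest treatment of existence known to us is that of Huang \cite{Huang}. For $\mu\ge0$, he runs the Picard scheme in a norm weighted by $J_0$ plus a constant, and controls this weight through bridge densities and the Fourier transform. His result covers more general operators and noises than \eqref{E:SHE}, but it does not address $L^p(\Omega)$-continuity, lower bounds or exact formulas. Upper bounds in terms of the heat flow of $|\mu|$ were also obtained, again with bridges and Fourier transforms, by Chen and Huang \cite{CH} and by Balan and Chen \cite{BalanChen}. In these two papers, the regularity of the solution is the object of separate increment estimates.

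In this paper, a single construction replaces the integrability estimates and the continuity estimates. Let $J$ be the heat flow of a nonnegative measure, and fix $(t_0,x_0)\in Q$. The Cauchy--Schwarz inequality provides a mixture $F$ of translates of $G_\nu^2$ such that $J^2\le F$, with equality at $(t_0,x_0)$. Every such mixture satisfies
\[
G_\nu^2\star F=\sqrt{\pi t/(4\nu)}\;F,
\]
where $\star$ is space--time convolution. Evaluated at $(t_0,x_0)$, this identity and its iterates give the bounds that make the Picard scheme converge. Near $(t_0,x_0)$, it says that the norm of the heat kernel in $L^2(F\,\ud s\,\ud y)$ depends continuously on the base point. By Fatou's lemma, so does the kernel itself.

We have not seen this majorant, or this route to continuity, in the literature. The other ingredients are known. The kernel formulas of Proposition~\ref{P:K} and the iteration in Lemma~\ref{L:Comp} come from \cite[Section~2.1]{CD}, and the weighted norm is modeled on that of \cite{Huang}. The passage from convergence of norms to convergence in norm is the classical argument of Riesz and Scheff\'e. All of these are proved below. From the literature we use only the basic properties of the Walsh integral and the Burkholder--Davis--Gundy inequality.

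Section~\ref{S:Main} contains the statements. The existence and moment theorem is proved in Section~\ref{S:Proof}, and the theorem on growth indices in Section~\ref{S:Growth}. One elementary integral is computed in the Appendix.

\section{Main results}\label{S:Main}

We abbreviate $G:=G_\nu$ and $q:=G^2$, and both vanish for $t\le0$. For nonnegative measurable functions on $Q$, put
\[
(f\star g)(t,x):=\int_0^t\ud s\int_\R\ud y\;f(t-s,x-y)\,g(s,y)\in[0,\infty].
\]
By Tonelli's theorem, $\star$ is commutative and associative. The norm of $L^p(\Omega)$ is written $\|\cdot\|_p$, and $\Phi$ is the standard normal distribution function.

\subsection{Existence, uniqueness and moments}

The noise $W$ lives on a complete probability space, and $(\calF_t)$ is its natural filtration, augmented by the null sets. The following facts are standard \cite[Chapter~2]{Walsh}. If $Z$ is a predictable random field with $\E\iint_Q Z^2<\infty$, then $M_t=\iint_{]0,t]\times\R}Z\,\ud W$ is a continuous centered $L^2$-martingale. It is linear in $Z$, and $\langle M\rangle_t=\iint_{]0,t]\times\R}Z^2$. Integrands that agree $\ud s\,\ud y\,\ud P$-almost everywhere are identified.

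For real $p\ge2$, let $z_p$ be the best constant in the Burkholder--Davis--Gundy inequality $\|M_t\|_p\le z_p\|\langle M\rangle_t^{1/2}\|_p$ for continuous martingales started at $0$. One has $z_2=1$ and $z_p\le2\sqrt p$ \cite{Davis,CarlenKree}. Minkowski's inequality in $L^{p/2}(\Omega)$ then gives
\begin{equation}\label{E:BDG}
\Big\|\iint_Q Z\,\ud W\Big\|_p^2\le z_p^2\iint_Q\|Z(s,y)\|_p^2\,\ud s\,\ud y,
\end{equation}
with equality for $p=2$ (the It\^o isometry). We write
\[
\calS X(t,x):=\iint_Q G(t-s,x-y)\,X(s,y)\,W(\ud s,\ud y).
\]
The notion of solution is that of \cite[Definition~2.1]{CD}.

\begin{definition}\label{D:Sol}
A \emph{random field solution} of \eqref{E:SHE} is an adapted, jointly measurable field $u$ on $Q$ such that $q\star\|\rho(u)\|_2^2$ is finite everywhere, $\calS\rho(u)$ is $L^2(\Omega)$-continuous on $Q$, and for each $(t,x)\in Q$,
\begin{equation}\label{E:Mild}
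u(t,x)=J_0(t,x)+\calS\rho(u)(t,x)\qquad\text{a.s.}
\end{equation}
\end{definition}

The moments are expressed through the functions
\begin{align*}
\calK_\lambda(t,x)&:=G_{\nu/2}(t,x)\bigg(\frac{\lambda^2}{\sqrt{4\pi\nu t}}+\frac{\lambda^4}{2\nu}\,e^{\lambda^4t/(4\nu)}\,\Phi\Big(\lambda^2\sqrt{\tfrac{t}{2\nu}}\Big)\bigg),\\
\calH_\lambda(t)&:=2e^{\lambda^4t/(4\nu)}\,\Phi\Big(\lambda^2\sqrt{\tfrac{t}{2\nu}}\Big)-1.
\end{align*}
Set $q_1:=q$, $q_{n+1}:=q_n\star q$ and
\[
B_n(t):=\frac{\sqrt\pi}{\Gamma((n+1)/2)}\Big(\frac{t}{4\nu}\Big)^{n/2},\qquad n\ge0.
\]
Each $B_n$ is nondecreasing. Since $\Gamma((n+1)/2)$ outgrows every geometric sequence,
\begin{equation}\label{E:Sum}
\sum_{n\ge0}\big(c^nB_n(t)\big)^{1/2}<\infty\qquad\text{for all } c,t>0.
\end{equation}

\begin{proposition}\label{P:K}
For $n\ge0$, one has $q_{n+1}(t,x)=B_n(t)\,q(t,x)$. Moreover, $\calK_\lambda=\sum_{n\ge1}\lambda^{2n}q_n$ and $\calH_\lambda=1\star\calK_\lambda$.
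\end{proposition}

\begin{proof}
We have $q(t,x)=(4\pi\nu t)^{-1/2}G_{\nu/2}(t,x)$. The semigroup property in space and the Beta integral in time give, by induction,
\[
q_n(t,x)=G_{\nu/2}(t,x)\,\frac{t^{n/2-1}}{(4\nu)^{n/2}\,\Gamma(n/2)},
\]
which proves the first claim. The series $E(r):=\sum_{n\ge0}r^n/\Gamma(1+n/2)$ solves $E'=2rE+2/\sqrt\pi$ with $E(0)=1$. Hence $E(r)=2e^{r^2}\Phi(\sqrt2\,r)$, that is, $\calH_\lambda(t)=E(\lambda^2\sqrt{t/(4\nu)})-1$. Differentiating term by term shows that $\sum_{n\ge1}\lambda^{2n}q_n=G_{\nu/2}\,\calH_\lambda'$. This function equals $\calK_\lambda$, and its integral over $]0,t[\,\times\R$ is $\calH_\lambda(t)$.
\end{proof}

Let $\Lip_\rho$ be the Lipschitz constant of $\rho$. Fix $L_\rho>0$ and $\vu\ge0$ such that
\begin{equation}\label{E:Up}
\rho(v)^2\le L_\rho^2(\vu^2+v^2),\qquad v\in\R.
\end{equation}
For lower bounds we assume in addition that, for some $l_\rho>0$ and $\vl\ge0$,
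\begin{equation}\label{E:Low}
\rho(v)^2\ge l_\rho^2(\vl^2+v^2),\qquad v\in\R.
\end{equation}
Put $b_2:=1$, $b_p:=2$ for $p>2$, and $\Lambda_p:=\sqrt{b_p}\,z_pL_\rho$, so that $\Lambda_2=L_\rho$. For $\tau\ge t>0$ and $x,y\in\R$, put
\begin{align*}
\calI(t,x,\tau,y;\varsigma,\lambda):={}&\lambda^2\iint_Q\big[J_0^2+J_0^2\star\calK_\lambda+\varsigma^2\calH_\lambda\big](r,z)\,G(t-r,x-z)\,G(\tau-r,y-z)\,\ud r\,\ud z\\
&+\lambda^2\varsigma^2\big[\Psi(\tau+t,x-y)-\Psi(\tau-t,x-y)\big],
\end{align*}
where $\Psi(s,a):=s\,G(s,a)+\frac{|a|}{\nu}\,\Phi\big(|a|/\sqrt{\nu s}\big)$ for $s>0$, and $\Psi(0,a):=|a|/\nu$.

\begin{theorem}[Existence, uniqueness and moments]\label{T:Main}
Let $\rho$ be Lipschitz and satisfy \eqref{E:Up}, and let $\mu\in\calM_H$. Then \eqref{E:SHE} has a random field solution $u$. For all real $p\ge2$, all $\tau\ge t>0$ and all $x,y\in\R$, the following hold.
\begin{enumerate}
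\item Every random field solution is a version of $u$.
\item The field $u$ is $L^p(\Omega)$-continuous on $Q$.
\item One has
\begin{align}
\|u(t,x)\|_p^2&\le b_pJ_0^2(t,x)+b_p(J_0^2\star\calK_{\Lambda_p})(t,x)+\vu^2\,\calH_{\Lambda_p}(t),\label{E:MomUp}\\
\E[u(t,x)u(\tau,y)]&\le J_0(t,x)J_0(\tau,y)+\calI(t,x,\tau,y;\vu,L_\rho).\label{E:TPUp}
\end{align}
\item Under \eqref{E:Low}, one has
\begin{align}
\|u(t,x)\|_2^2&\ge J_0^2(t,x)+(J_0^2\star\calK_{l_\rho})(t,x)+\vl^2\,\calH_{l_\rho}(t),\label{E:MomLow}\\
\E[u(t,x)u(\tau,y)]&\ge J_0(t,x)J_0(\tau,y)+\calI(t,x,\tau,y;\vl,l_\rho).\label{E:TPLow}
\end{align}
\item If $\rho(v)^2=\lambda^2(\varsigma^2+v^2)$ for all $v$, with $\lambda\ne0$ and $\varsigma\ge0$, then \eqref{E:MomLow} and \eqref{E:TPLow} are equalities with $l_\rho=|\lambda|$ and $\vl=\varsigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.4]{CD}. There, \eqref{E:MomUp} is stated for even integers $p$, with $\sqrt{b_p}$ in the definition of $\Lambda_p$ replaced by a constant $a_{p,\vu}$. That constant equals $\sqrt{b_p}$ unless $p>2$ and $\vu\ne0$, in which case it is $2^{(p-1)/p}>\sqrt2$. Since $\calK_\lambda$ and $\calH_\lambda$ increase with $|\lambda|$, the bound \eqref{E:MomUp} implies the one in \cite{CD}.
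\end{remark}

\subsection{Growth indices}

For $\alpha>0$, let
\[
\gamma_p(\alpha):=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge\alpha t}\log\E|u(t,x)|^p.
\]
The growth indices of \cite{CK} are $\underline\lambda(p):=\sup\{\alpha>0:\gamma_p(\alpha)>0\}$ and $\overline\lambda(p):=\inf\{\alpha>0:\gamma_p(\alpha)<0\}$, with $\inf\emptyset=\infty$. As $\gamma_p$ is nonincreasing, $\underline\lambda(p)\le\overline\lambda(p)$. The next statement contains \cite[Theorem~2.12]{CD}.

\begin{theorem}\label{T:Growth}
In the setting of Theorem~\ref{T:Main}, let $p\ge2$.
\begin{enumerate}
\item Assume \eqref{E:Low} and $\mu\ge0$. If $\mu\ne0$, then $\underline\lambda(p)\ge l_\rho^2/2$. If $\vl>0$, then $\underline\lambda(p)=\overline\lambda(p)=\infty$.
\item Assume that $\vu=0$ and that $\int_\R e^{\beta|z|}|\mu|(\ud z)<\infty$ for some $\beta>0$. Then
\[
\overline\lambda(p)\le
\begin{cases}
\dfrac{\beta\nu}{2}+\dfrac{\Lambda_p^4}{8\nu\beta}&\text{if }\beta<\Lambda_p^2/(2\nu),\\[8pt]
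\Lambda_p^2/2&\text{otherwise.}
\end{cases}
\]
\item Assume that $\rho(v)^2=\lambda^2(\varsigma^2+v^2)$ with $\lambda\ne0$, and that $\mu\ge0$. If $\varsigma>0$, then $\underline\lambda(p)=\overline\lambda(p)=\infty$. If $\varsigma=0$, $\mu\ne0$ and $\int_\R e^{\lambda^2|z|/(2\nu)}\mu(\ud z)<\infty$, then $\underline\lambda(2)=\overline\lambda(2)=\lambda^2/2$.
\end{enumerate}
\end{theorem}

\section{Proof of existence, uniqueness and moment estimates}\label{S:Proof}

\subsection{A majorant for the squared heat flow}

The following proposition is the only place where the roughness of the initial condition has to be dealt with.

\begin{proposition}\label{P:Key}
Let $\sigma\in\calM_H$ be nonnegative, and let $J(t,x):=\int_\R G(t,x-z)\,\sigma(\ud z)$. Then $J$ is continuous on $Q$, and for every $(t_0,x_0)\in Q$,
\begin{gather}
(q_n\star J^2)(t_0,x_0)\le B_n(t_0)\,J^2(t_0,x_0),\qquad n\ge1,\label{E:Key1}\\
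\lim_{(t,x)\to(t_0,x_0)}\iint_Q\big[G(t-s,x-y)-G(t_0-s,x_0-y)\big]^2J^2(s,y)\,\ud s\,\ud y=0.\label{E:Key2}
\end{gather}
\end{proposition}

\begin{proof}
On the strip $D:=\,]0,2t_0[\,\times\R$, define
\[
F(t,x):=J(t_0,x_0)\int_\R\frac{G^2(t,x-z)}{G(t_0,x_0-z)}\,\sigma(\ud z).
\]
The integrand is the exponential of a quadratic polynomial in $z$. Its coefficients are continuous in $(t,x)$, and the leading one, $\frac{1}{2\nu t_0}-\frac{1}{\nu t}$, is negative on $D$. So on each compact subset of $D$, the integrand is at most $Ce^{-az^2}$ for some $C,a>0$. By \eqref{E:MH} and dominated convergence, $F$ is finite and continuous on $D$. For the same reason, $J$ is continuous on $Q$.

The Cauchy--Schwarz inequality for the measure $G(t_0,x_0-z)\,\sigma(\ud z)$, whose mass is $J(t_0,x_0)$, gives
\[
J^2\le F\ \text{ on } D,\qquad\text{while clearly}\quad F(t_0,x_0)=J^2(t_0,x_0).
\]
Since $q_n\star q=B_n\,q$, Tonelli's theorem gives
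\begin{equation}\label{E:Eigen}
(q_n\star F)(t,x)=B_n(t)\,F(t,x)\qquad\text{on } D.
\end{equation}
Therefore $q_n\star J^2\le B_nF$ on $D$. At the point $(t_0,x_0)$, this is \eqref{E:Key1}.

Now let $(t,x)\in D$, and write $g(s,y):=G(t-s,x-y)$ and $g_0(s,y):=G(t_0-s,x_0-y)$. Both functions vanish on $Q\setminus D$. By \eqref{E:Eigen} with $n=1$, the integral in \eqref{E:Key2} is at most
\[
\iint_D(g-g_0)^2F=B_1(t)F(t,x)+B_1(t_0)F(t_0,x_0)-2\iint_Dg\,g_0\,F.
\]
As $(t,x)\to(t_0,x_0)$, the first term on the right tends to the second. Also $g\to g_0$ off the line $s=t_0$, so Fatou's lemma gives
\[
\liminf\iint_Dg\,g_0\,F\ge\iint_Dg_0^2\,F=B_1(t_0)F(t_0,x_0).
\]
This proves \eqref{E:Key2}.
\end{proof}

\subsection{Stochastic convolutions}

The first lemma is standard; compare \cite[Proposition~2]{DF}.

\begin{lemma}\label{L:Pred}
An adapted, $L^2(\Omega)$-continuous field $Y$ on $Q$ has a predictable version.
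\end{lemma}

\begin{proof}
Put $Y(0,\cdot):=0$. Let $Y_\delta$ be the predictable field equal to $Y(i\delta,j\delta)$ on $]i\delta,(i+1)\delta]\times\,]j\delta,(j+1)\delta]$, for integers $i\ge0$ and $j$. By uniform continuity on compact sets, there is $\delta_n>0$ such that $\|Y_{\delta_n}-Y\|_2\le2^{-n}$ on $[1/n,n]\times[-n,n]$. For each $(t,x)$ these errors are summable, so $Y_{\delta_n}(t,x)\to Y(t,x)$ a.s. The required version is $\lim_nY_{\delta_n}$, set equal to $0$ wherever there is no finite limit.
\end{proof}

For the rest of this section, we use Proposition~\ref{P:Key} with $\sigma(\ud z)=\ud z+|\mu|(\ud z)$, so that $J\ge1+|J_0|$. Set
\[
N_{p,T}(X):=\sup_{0<t\le T,\ x\in\R}\frac{\|X(t,x)\|_p}{J(t,x)}.
\]
Call $X$ \emph{admissible} if it is predictable and $N_{p,T}(X)<\infty$ for all $p\ge2$ and $T>0$. The function $J_0$ is continuous (apply Proposition~\ref{P:Key} to $\mu_+$ and $\mu_-$), and it is admissible. If $X$ is admissible, then so is $\rho(X)$, because $J\ge1$.

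\begin{lemma}\label{L:Conv}
If $X$ is admissible, then $\calS X$ is well defined, is $L^p(\Omega)$-continuous on $Q$ for all $p\ge2$, and has an admissible version. For $t\le T$,
\begin{equation}\label{E:Conv}
\|\calS X(t,x)\|_p^2\le z_p^2\,\big(q\star\|X\|_p^2\big)(t,x)\le z_p^2\,B_1(T)\,N_{p,T}(X)^2\,J^2(t,x).
\end{equation}
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{E:Key1}. For $p=2$ it shows that $\calS X(t,x)$ is defined, and the first inequality is then \eqref{E:BDG}. For $t,t_0\le T$, \eqref{E:BDG} also bounds $\|\calS X(t,x)-\calS X(t_0,x_0)\|_p^2$ by $z_p^2N_{p,T}(X)^2$ times the integral in \eqref{E:Key2}. This gives continuity. Since $\calS X$ is adapted, it has a predictable version by Lemma~\ref{L:Pred}, and that version is admissible by \eqref{E:Conv}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}

Uniqueness and the moment bounds will all come from one deterministic lemma.

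\begin{lemma}\label{L:Comp}
Let $f,h\ge0$ be measurable on $Q$, with $q\star f$ finite everywhere. If $f\le h+\lambda^2\,q\star f$, then $f\le h+h\star\calK_\lambda$. The same implication holds with both inequalities reversed.
\end{lemma}

\begin{proof}
In either case, iterating the hypothesis compares $f$ with
\[
h+\sum_{k=1}^n\lambda^{2k}\,q_k\star h+\lambda^{2n+2}\,q_{n+1}\star f.
\]
By Proposition~\ref{P:K}, the sum increases to $h\star\calK_\lambda$, and the last term is at most $\lambda^{2n+2}B_n(t)\,(q\star f)(t,x)$. This tends to $0$ by \eqref{E:Sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
\emph{Step 1 (Existence and continuity).}
By Lemma~\ref{L:Conv}, the recursion $u_0:=J_0$, $u_{n+1}:=J_0+\calS\rho(u_n)$ defines admissible fields that are $L^p(\Omega)$-continuous for all $p\ge2$. Fix $p$ and $T$, and put $c:=z_p^2\Lip_\rho^2$ and $d_n:=\|u_{n+1}-u_n\|_p^2$. By \eqref{E:Conv}, $d_n\le c\,q\star d_{n-1}$. So \eqref{E:Key1} gives, for $n\ge1$ and $t\le T$,
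\[
d_n\le c^n\,q_n\star d_0\le c^nB_n(T)\,N_{p,T}(u_1-u_0)^2\,J^2.
\]
By \eqref{E:Sum}, $\sum_nN_{p,T}(u_{n+1}-u_n)<\infty$. Hence there is an adapted field $u$ such that $N_{p,T}(u-u_n)\to0$ for all $p$ and $T$. As $J$ is locally bounded, the convergence in $L^p(\Omega)$ is locally uniform on $Q$, and so $u$ is $L^p(\Omega)$-continuous.

By Lemma~\ref{L:Pred}, we may take $u$ predictable, and it is then admissible. By \eqref{E:Conv},
\[
N_{p,T}\big(\calS\rho(u)-\calS\rho(u_n)\big)\le\sqrt{c\,B_1(T)}\;N_{p,T}(u-u_n)\longrightarrow0,
\]
so $u$ satisfies \eqref{E:Mild}. Being predictable, $u$ is jointly measurable. The remaining requirements of Definition~\ref{D:Sol} follow from Lemma~\ref{L:Conv} with $X=\rho(u)$. This proves existence and part~(2).

\smallskip
\emph{Step 2 (Uniqueness).}
Let $v$ be any random field solution, admissible or not, and put $f:=\|\rho(u)-\rho(v)\|_2^2$. By Definition~\ref{D:Sol}, $q\star f$ is finite everywhere. By the isometry, $\|u-v\|_2^2=q\star f$, and hence $f\le\Lip_\rho^2\,q\star f$. Lemma~\ref{L:Comp} with $h=0$ gives $f=0$. Therefore $\|u-v\|_2=0$ at every point, which is part~(1).

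\smallskip
\emph{Step 3 (Moments).}
Put $f:=\vu^2+\|u\|_p^2$. Since $u$ is admissible, $q\star f$ is finite by \eqref{E:Key1}. By \eqref{E:Up} and the triangle inequality in $L^{p/2}(\Omega)$, we have $\|\rho(u)\|_p^2\le L_\rho^2f$. Furthermore,
\[
\|u\|_p^2\le b_p\big(J_0^2+\|\calS\rho(u)\|_p^2\big),
\]
with equality for $p=2$ because $\calS\rho(u)$ is centered. Thus \eqref{E:Conv} yields
\[
f\le(\vu^2+b_pJ_0^2)+\Lambda_p^2\,q\star f.
\]
Applying Lemma~\ref{L:Comp}, using $1\star\calK_\lambda=\calH_\lambda$ and subtracting $\vu^2$, we get \eqref{E:MomUp}. Under \eqref{E:Low}, the isometry shows that $f:=\vl^2+\|u\|_2^2$ satisfies $f\ge(\vl^2+J_0^2)+l_\rho^2\,q\star f$. The reversed form of the lemma gives \eqref{E:MomLow}.

\smallskip
\emph{Step 4 (Two-point correlations).}
By the polarized isometry,
\[
\E[u(t,x)u(\tau,y)]=J_0(t,x)J_0(\tau,y)+\iint_Q\|\rho(u(r,z))\|_2^2\,G(t-r,x-z)\,G(\tau-r,y-z)\,\ud r\,\ud z.
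\]
By \eqref{E:Up} and \eqref{E:MomUp} with $p=2$,
\[
\|\rho(u)\|_2^2\le L_\rho^2\big[J_0^2+J_0^2\star\calK_{L_\rho}+\vu^2\calH_{L_\rho}\big]+L_\rho^2\vu^2.
\]
Insert this bound and integrate its constant term by Lemma~\ref{L:Psi} to obtain \eqref{E:TPUp}. In the same way, \eqref{E:Low} and \eqref{E:MomLow} give \eqref{E:TPLow}. This proves parts~(3) and~(4). Part~(5) is the case $L_\rho=l_\rho=|\lambda|$, $\vu=\vl=\varsigma$, in which the upper and lower bounds coincide.
\end{proof}

\section{Bounds on the growth indices}\label{S:Growth}

Part~(3) of Theorem~\ref{T:Growth} follows from parts~(1) and~(2), with $L_\rho=l_\rho=|\lambda|$ and $\beta=\lambda^2/(2\nu)$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{T:Growth}(1)]
Since $\gamma_p\ge\frac p2\gamma_2$, it suffices to bound $\gamma_2$ from below. Put $\kappa:=l_\rho^4/(4\nu)$. As $\Phi\ge1/2$ on $[0,\infty[$,
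\[
\calH_{l_\rho}(t)\ge e^{\kappa t}-1\qquad\text{and}\qquad\calK_{l_\rho}(t,x)\ge\kappa\,e^{\kappa t}\,G_{\nu/2}(t,x).
\]
If $\vl>0$, then \eqref{E:MomLow} gives $\gamma_2(\alpha)\ge\kappa$ for every $\alpha$, so both indices are infinite.

If $\mu\ne0$, then $J_0$ is positive and continuous, so $J_0^2\ge m>0$ on $[1,2]\times[0,1]$. Keep only this square in the integral $J_0^2\star\calK_{l_\rho}$ of \eqref{E:MomLow}. For $t\ge\max(3,1/\alpha)$, we find
\[
\|u(t,\alpha t)\|_2^2\ge\frac{m\,\kappa}{\sqrt{\pi\nu t}}\exp\Big(\kappa(t-2)-\frac{\alpha^2t^2}{\nu(t-2)}\Big).
\]
Hence $\gamma_2(\alpha)\ge\kappa-\alpha^2/\nu$, which is positive for $\alpha<l_\rho^2/2$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{T:Growth}(2)]
Write $\Lambda:=\Lambda_p$, and now let $J$ be the heat flow of $\sigma=|\mu|$. By \eqref{E:MomUp}, \eqref{E:Key1} and Proposition~\ref{P:K},
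\[
\|u\|_p^2\le b_pJ^2\sum_{n\ge0}\Lambda^{2n}B_n(t)=b_pJ^2\,\frac{\calK_\Lambda}{\Lambda^2q}\le b_pJ^2\Big(1+\Lambda^2\sqrt{\pi t/\nu}\;e^{\Lambda^4t/(4\nu)}\Big).
\]
Let $\theta:=\min(\beta,\Lambda^2/(2\nu))$. Since
\[
-\frac{(x-z)^2}{2\nu t}\le\frac{\nu\theta^2t}{2}-\theta|x-z|\le\frac{\nu\theta^2t}{2}-\theta|x|+\beta|z|,
\]
we have $J^2(t,x)\le Ct^{-1}e^{\nu\theta^2t-2\theta|x|}$ for a constant $C$. It follows that
\[
\frac2p\,\gamma_p(\alpha)\le\frac{\Lambda^4}{4\nu}+\nu\theta^2-2\theta\alpha.
\]
The right-hand side is negative for $\alpha>\nu\theta/2+\Lambda^4/(8\nu\theta)$, and this threshold is the stated bound.
\end{proof}

\appendix
\section{An elementary integral}

\begin{lemma}\label{L:Psi}
For $\tau\ge t>0$ and $x,y\in\R$,
\[
\iint_QG(t-r,x-z)\,G(\tau-r,y-z)\,\ud r\,\ud z=\Psi(\tau+t,x-y)-\Psi(\tau-t,x-y).
\]
\end{lemma}

\begin{proof}
Put $a:=x-y$. By the semigroup property, the integral equals
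\[
\int_0^tG(t+\tau-2r,a)\,\ud r=\frac12\int_{\tau-t}^{\tau+t}G(s,a)\,\ud s.
\]
The function $\Psi(\cdot,a)$ is continuous on $[0,\infty[$. For $s>0$, its two terms have derivatives $\big(\frac12+\frac{a^2}{2\nu s}\big)G(s,a)$ and $-\frac{a^2}{2\nu s}G(s,a)$, so $\partial_s\Psi=G/2$.
\end{proof}

\end{document}
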